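\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\allowdisplaybreaks

\begin{document}
\title[The mean square of $E_\s(T)$]{A double series with a logarithmic kernel and the second main term in the mean square of $E_\s(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_\s(T)$ be the error term in the mean square formula for $\zeta(\s+it)$. For every $1/2<\s<1$, we obtain an asymptotic formula for $\int_0^TE_\s(t)^2\,dt$ with two main terms and a power-saving remainder. This establishes the conjectured term of order $T$, and gives an asymptotic formula in the range $3/4<\s<1$, where the known estimate was $O(T)$. The coefficient of $T$ involves the meromorphic continuation of $\sum_{m\ne n}(mn)^{-2\s}\log^{-2}(m/n)$. We determine the sign of this function, and deduce that the coefficient is never the square of the mean value of $E_\s$. As an application, we find the limiting distribution of $E_\s(t)$ for $3/4<\s<1$.
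\end{abstract}
\maketitle

\section{Introduction}

The mean square of the Riemann zeta function along a vertical line is among the oldest objects of its theory. For fixed $1/2<\s<1$, the error term $E_\s(T)$ is defined by
\begin{equation*}
\int_0^T|\zeta(\s+it)|^2\,dt=\zeta(2\s)T+(2\pi)^{2\s-1}\frac{\zeta(2-2\s)}{2-2\s}T^{2-2\s}+E_\s(T).
\end{equation*}
Its counterpart $E(T)$ on the critical line is given by the explicit formula of Atkinson \cite{atk}, from which Heath-Brown \cite{hb1} derived the asymptotic formula for $\int_0^TE(t)^2\,dt$.

Matsumoto \cite{mat} carried Atkinson's formula over to $1/2<\s<3/4$, and Matsumoto and Meurman \cite{mm3} extended it to $1/2<\s<1$. They proved \cite{mm2}, \cite{mm3} that
\begin{equation}\label{known}
\int_0^TE_\s(t)^2\,dt=
\begin{cases}
A(\s)T^{5/2-2\s}+O(T)&(1/2<\s<3/4),\\
A_0T\log T+O(T\log^{1/2}T)&(\s=3/4),\\
O(T)&(3/4<\s<1),
\end{cases}
\end{equation}
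where
\begin{equation*}
A(\s):=\frac{2(2\pi)^{2\s-3/2}}{5-4\s}\,\frac{\zeta^2(\frac32)}{\zeta(3)}\,\zeta\left(\tfrac52-2\s\right)\zeta\left(\tfrac12+2\s\right),
\qquad A_0:=\frac{\zeta^2(\frac32)\zeta(2)}{\zeta(3)}.
\end{equation*}
Lam later reduced the remainder at $\s=3/4$ to $O(T)$; see Matsumoto's survey \cite{survey}.

Thus all three estimates stop at the order $T$. It has been conjectured (see \cite{survey}) that, on both sides of $\s=3/4$, the bound $O(T)$ conceals a term asymptotic to a constant times $T$. There is a natural candidate for the constant, namely, the square of
\begin{equation*}
B(\s):=-2\pi\zeta(2\s-1),
\end{equation*}
which is the mean value of $E_\s$; see \cite{ivic}, \cite{lau}, \cite{survey}.

More is known about the parallel problem for the summatory function of $\s_{-a}(n):=\sum_{d|n}d^{-a}$. Chowla \cite{chowla} evaluated the mean square of its error term asymptotically for $1/2<a<1$. For $0<a<1/2$, Meurman \cite{meu} obtained the analogue of \eqref{known}, and Lam and Tsang \cite{lt} showed that its remainder cannot be reduced. To the best of our knowledge, the problem for $E_\s$ has remained open.

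The purpose of this paper is to solve it. The answer involves the double series
\begin{equation}\label{Ddef}
D(\s):=\sum_{\substack{m,n\ge1\\ m\ne n}}\frac{1}{(mn)^{2\s}\log^2(m/n)}\qquad(\textup{Re}(\s)>3/4).
\end{equation}
We show in \S3 that it continues to $\textup{Re}(\s)>1/2$, with a single pole at $\s=3/4$, by means of
\begin{equation}\label{Dcont}
D(\s)=2\zeta(2)\zeta(4\s-2)+2R(\s),\qquad
R(\s):=\sum_{n,h\ge1}\left\{\frac{(n(n+h))^{-2\s}}{\log^2(1+h/n)}-\frac{n^{2-4\s}}{h^2}\right\}.
\end{equation}
Our main result is as follows.

\begin{theorem}\label{main}
Let $1/2<\s<1$, $\e>0$ and
\begin{equation*}
\theta(\s):=2-2\s+\frac{4\s-2}{2\s+3}.
\end{equation*}
If $\s\ne3/4$, then, as $T\to\infty$,
\begin{equation}\label{main1}
\int_0^TE_\s(t)^2\,dt=A(\s)T^{5/2-2\s}+\left\{B(\s)^2+\frac{\zeta^2(2\s)}{\zeta(4\s)}D(\s)\right\}T+O\left(T^{\theta(\s)+\e}\right).
\end{equation}
Moreover,
\begin{equation}\label{main2}
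\int_0^TE_{3/4}(t)^2\,dt=A_0T\left(\log\frac{T}{2\pi}+\kappa\right)+4\pi^2\zeta^2\left(\tfrac12\right)T+O\left(T^{13/18+\e}\right),
\end{equation}
where, with $\gamma$ denoting Euler's constant,
\begin{equation*}
\kappa:=3\gamma-1+2\frac{\zeta'}{\zeta}\left(\tfrac32\right)-\frac{\zeta'}{\zeta}(2)-2\frac{\zeta'}{\zeta}(3)+\frac{12}{\pi^2}R\left(\tfrac34\right).
\end{equation*}
\end{theorem}

\begin{remark}
We have $\theta(\s)<3/2-\s<\min(1,\,5/2-2\s)$. Hence the remainder in \eqref{main1} is smaller than both $T$ and $T^{5/2-2\s}$ throughout the strip. At $\s=3/4$ the two coefficients have poles with opposite residues, and the main terms of \eqref{main2} are the limit of those of \eqref{main1}.
\end{remark}

The next result shows that the coefficient of $T$ in \eqref{main1} is never equal to $B(\s)^2$.

\begin{theorem}\label{sign}
We have $D(\s)<0$ for $1/2<\s<3/4$, and $D(\s)>0$ for $3/4<\s<1$.
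\end{theorem}

The exact value of this coefficient also determines the distribution of $E_\s$ to the right of $3/4$.

\begin{theorem}\label{dist}
Let $3/4<\s<1$. Then
\begin{equation}\label{besic}
\lim_{M\to\infty}\lim_{T\to\infty}\frac1T\int_0^T\Bigg|E_\s(t)-B(\s)-2\zeta(2\s)\sum_{\substack{n<m\le M\\(m,n)=1}}\frac{\sin(t\log(m/n))}{(mn)^\s\log(m/n)}\Bigg|^2dt=0.
\end{equation}
Consequently $E_\s(t)$ has a limiting distribution. It is symmetric about $B(\s)$ and has variance $\zeta^2(2\s)D(\s)/\zeta(4\s)$.
\end{theorem}

To prove Theorem \ref{main}, we write a local average of $E_\s^2$ as the square of the local mean plus the local variance. The local mean is transformed into a series involving $\s_{1-2\s}(n)$. The local variance is a shifted fourth moment of $\zeta(s)$. Both contributions depend on the averaging kernel, but this dependence cancels in their sum. Local averaging of Atkinson's formula goes back to Heath-Brown \cite{hb2}, and mean squares of short differences of such error terms to Jutila \cite{jut}.

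Notation and three lemmas are given in \S2. In \S3 we study $D(\s)$, and in \S4 we transform the local mean and compute its mean square. Theorems \ref{main}, \ref{sign} and \ref{dist} are proved in \S5, and \S6 contains some further questions.

\section{Preliminaries}

Throughout, $\s\in(1/2,1)$ is fixed unless we are discussing analytic continuation. The number $\e>0$ is arbitrarily small and $K$ is arbitrarily large; implied constants may depend on $\s$, $\e$ and $K$. We write $E=E_\s$, $B=B(\s)$, and
\begin{equation*}
a:=2\s-1,\qquad C_0:=\frac{\zeta^2(2\s)}{\zeta(4\s)},\qquad C:=C_0\,\zeta(4\s-1),\qquad \xi(\nu):=2\sinh\frac\nu2.
\end{equation*}
We extend $E$ to an odd function, so that $E(t)=\int_0^tq(u)\,du$, where
\begin{equation*}
q(u):=|\zeta(\s+iu)|^2-\zeta(2\s)-\zeta(1-a)\left(\frac{|u|}{2\pi}\right)^{-a}.
\end{equation*}
We often substitute
\begin{equation}\label{subst}
\nu=\log\left(1+\frac1y\right),\qquad y(1+y)=\xi(\nu)^{-2},\qquad dy=-\xi(\nu)^{-2}\,d\nu.
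\end{equation}

Fix an even Schwartz function $k\ge0$ of integral $1$ whose Fourier transform $\phi(\nu):=\int_{\mathbb R}k(u)e^{iu\nu}\,du$ is supported in $[-1,1]$. Let $T$ be large, and put
\begin{equation}\label{param}
G:=T^{a/(4+a)}\le T^{1/5},\qquad N:=6T/G^2,\qquad T/2\le T_1<T_2\le3T.
\end{equation}
All estimates are uniform in $T_1$ and $T_2$. The choice of $G$ ensures that
\begin{equation}\label{balance}
T^{1-a}(TN)^{a/4}\asymp T^{1-a}G^2=T^{\theta},\qquad\theta=\theta(\s).
\end{equation}
Finally, let $k_G(u):=G^{-1}k(u/G)$, and define the local mean
\begin{equation*}
\widetilde E(t):=\int_{\mathbb R}k_G(u)E(t+u)\,du.
\end{equation*}

We use Ramanujan's identity \cite[Equation (1.3.3)]{titch}
\begin{equation}\label{ram}
\sum_{n=1}^\infty\frac{\s_\alpha(n)\s_\beta(n)}{n^s}=\frac{\zeta(s)\zeta(s-\alpha)\zeta(s-\beta)\zeta(s-\alpha-\beta)}{\zeta(2s-\alpha-\beta)}
\end{equation}
in its region of absolute convergence. We also need the following standard estimates; see \cite[Theorems 7.7.1 and 7.7.5]{hor} and \cite[Lemma 4.4]{titch}.

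\begin{lemma}\label{sp}
Let $w$ and $\varphi$ be smooth on a fixed compact interval, with each derivative bounded. Suppose that $\varphi$ is real and that $w$ is supported in a fixed compact part of the interior. For $\lambda\ge1$, let $I=\int w(z)e^{i\lambda\varphi(z)}dz$.

\textup{(i)} If $|\varphi'|\gg1$, then $I\ll\lambda^{-K}$.

\textup{(ii)} If $|\varphi''|\gg1$, then $I\ll\lambda^{-1/2}$.

\textup{(iii)} If $\varphi''\gg1$ and $\varphi'(z_0)=0$, then
\begin{equation*}
I=\left(\frac{2\pi}{\lambda\varphi''(z_0)}\right)^{1/2}w(z_0)e^{i\lambda\varphi(z_0)+i\pi/4}+O(\lambda^{-3/2}).
\end{equation*}
\end{lemma}

The next lemma is of a classical type. We prove it because we need uniformity in the shifts.

\begin{lemma}\label{cov}
Uniformly for real $x,y$ with $|x|,|y|\le T^{1/2}$,
\begin{equation*}
\int_{T_1}^{T_2}q(t+x)q(t+y)\,dt=(T_2-T_1)\,C_0\sum_{m\ne n}\frac{(m/n)^{i(x-y)}}{(mn)^{2\s}}+O(T^{1-a+\e}).
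\end{equation*}
Also, $E(t)\ll(1+|t|)^{1-a+\e}$ for all real $t$.
\end{lemma}

\begin{proof}
Let $L(s)=\sum\ell(n)n^{-s}$ be either $\zeta(s+ix)$ or $\zeta(s+ix)\zeta(s+iy)$. We claim that
\begin{equation}\label{Lmean}
\int_{T_1}^{T_2}|L(\s+it)|^2\,dt=(T_2-T_1)\sum_{n=1}^\infty\frac{|\ell(n)|^2}{n^{2\s}}+O(T^{1-a+\e}).
\end{equation}
Put
\begin{equation*}
P(s):=\sum_{n=1}^\infty\frac{\ell(n)e^{-n/T}}{n^{s}}=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}L(s+z)\Gamma(z)T^z\,dz,
\end{equation*}
where $s=\s+it$, and move the line to $\textup{Re}(z)=1/2-\s$. The pole at $z=0$ gives $L(s)$, and the poles of $L$ together contribute $O(T^{-K})$. The bound $\int_0^X|\zeta(\frac12+it)|^4dt\ll X^{1+\e}$ therefore gives $\int_{T_1}^{T_2}|L-P|^2dt\ll T^{1-a+\e}$.

Now $|L|^2=|L-P|^2+2\,\textup{Re}(L\overline P)-|P|^2$. So it suffices to show that the integrals of $|P|^2$ and $L\overline P$ are both given by the right-hand side of \eqref{Lmean}. In the diagonal terms, the factors $e^{-n/T}$ can be removed at the cost of $O(T^{1-a+\e})$. For $|P|^2$, the mean value theorem for Dirichlet series has the error $O(\sum|\ell(n)|^2n^{1-2\s}e^{-2n/T})=O(T^{1-a+\e})$.

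For $L\overline P$, write $\overline{P(s)}=P^*(2\s-s)$, where $P^*$ has the conjugate coefficients, and move the segment to $\textup{Re}(s)=1+\e$. On the horizontal sides, with $u=\textup{Re}(s)$, the convexity bound shows that the integrand is $\ll T^{1-u+\e}\,T^{1-2\s+u+\e}$. On the new segment we integrate termwise. The off-diagonal terms contribute
\begin{equation*}
\ll\sum_m|\ell(m)|m^{1-2\s+\e}e^{-m/T}\sum_{n\ne m}\frac{|\ell(n)|}{n^{1+\e}|\log(m/n)|}\ll T^{1-a+2\e}.
\end{equation*}
This proves \eqref{Lmean}.

In the two cases the series in \eqref{Lmean} equals $\zeta(2\s)$ and, by \eqref{ram}, $C_0|\zeta(2\s+i(x-y))|^2$. Since $q(t+x)=|\zeta(\s+it+ix)|^2-\zeta(2\s)+O(T^{-a})$ and $\zeta^2(2\s)=C_0\zeta(4\s)$, the first assertion follows. The second follows from \eqref{Lmean} with $L=\zeta$ by dyadic summation.
\end{proof}

\begin{lemma}\label{corr}
Let $1\le X\le T$, let $0\le h\le T$ be an integer, and let $\lambda\gg G$. Let $W$ be smooth and supported in $[X/2,2X]$, with $W^{(j)}\ll_jX^{-j}$. Let $F$ be real and smooth on $[X/3,3X]$, with $|F'|\asymp\lambda/X$, $|F''|\asymp\lambda/X^2$ and $F^{(j)}\ll_j\lambda X^{-j}$ for $j\ge3$. Then
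\begin{equation*}
\sum_n\s_{-a}(n)\s_{-a}(n+h)W(n)e^{iF(n)}\ll T^\e X^{1-a}\lambda^{a/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Write the product of the divisor functions as the sum of $(d_1d_2)^{-a}$ over $d_1|n$ and $d_2|n+h$, and let $Q=X\lambda^{-1/2}$. By the divisor bound, the terms with $d_1d_2>Q$ contribute $\ll T^\e XQ^{-a}$, which is the stated bound.

If $d_1d_2\le Q$, then $n$ is confined to at most one class modulo $r=[d_1,d_2]\le X$. By Poisson summation, the sum over this class is at most
\begin{equation*}
\frac1r\sum_{j\in\mathbb Z}\left|\int W(x)e^{iF(x)-2\pi ijx/r}\,dx\right|.
\end{equation*}
There are $O(r\lambda/X)$ integers with $|j|\asymp r\lambda/X$, and by Lemma \ref{sp}(ii) each of these integrals is $O(X\lambda^{-1/2})$. By Lemma \ref{sp}(i), every other integral, including the one with $j=0$, is $O(X(\lambda+|j|X/r)^{-K})$. Hence the sum over the class is $O(\lambda^{1/2})$. Summing over $d_1d_2\le Q$ gives $O(T^\e\lambda^{1/2}Q^{1-a})=O(T^\e XQ^{-a})$.
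\end{proof}

\section{Results on the double series $D(\s)$}

The summand of $R(\s)$ is $O(n^{1-4\textup{Re}(\s)}h^{-1})$ for $h\le n$. For $h>n$ it is $O((nh)^{-2\textup{Re}(\s)}+n^{2-4\textup{Re}(\s)}h^{-2})$. Hence $R(\s)$ converges absolutely and is holomorphic for $\textup{Re}(\s)>1/2$, which justifies \eqref{Dcont}. It follows that
\begin{equation}\label{Dstar}
D^*(\s):=D(\s)-\frac{2\zeta(4\s-1)}{4\s-3}
\end{equation}
is holomorphic in this half-plane.

The divergence of \eqref{Ddef} for $\s\le3/4$ comes from the terms with $m/n$ close to $1$. The next theorem describes the effect of damping them.

\begin{theorem}\label{damped}
Let
\begin{equation*}
S_G:=\sum_{m\ne n}\frac{1-\phi^2(G\log(m/n))}{(mn)^{2\s}\log^2(m/n)}.
\end{equation*}
Then, for $0<\delta\le1/G$,
\begin{multline*}
S_G+2\zeta(4\s-1)\int_\delta^\infty\frac{\xi(\nu)^{2a}\phi^2(G\nu)}{\nu^2}\,d\nu\\
=D^*(\s)+2\zeta(4\s-1)\int_\delta^1\nu^{2a-2}\,d\nu+O\left(G^2\delta^{2a+1}+G^{-K}\right).
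\end{multline*}
\end{theorem}

\begin{proof}
Let
\begin{equation*}
u(y):=\frac{(y(1+y))^{-2\s}}{\log^2(1+1/y)},\qquad v(y):=u(y)\,\phi^2\left(G\log(1+1/y)\right).
\end{equation*}
For $y\ge1$, the $j$th derivatives of $u$ and $v$ are $O_j(y^{-2a-j})$. Moreover, $v$ vanishes for $y\le G/2$, and $u-v\ll G^2y^{-2a-2}$. We have
\begin{equation*}
S_G=2\sum_{h=1}^\infty h^{-4\s}\sum_{n=1}^\infty(u-v)(n/h).
\end{equation*}
If $F$ and $F'$ are integrable on $[1,\infty)$, Euler's summation formula reads
\begin{equation}\label{euler}
\sum_{n>h}F(n/h)=h\int_1^\infty F(y)\,dy+\int_1^\infty\{hy\}F'(y)\,dy.
\end{equation}
Since $\int_1^\infty v'(y)\,dy=0$, we may replace $\{hy\}$ by $\{hy\}-\frac12$ in $\int_1^\infty\{hy\}v'(y)\,dy$. Repeated integration by parts then shows that this integral is $O(G^{-K})$, uniformly in $h$. Taking $F=u-v$ in \eqref{euler} and using \eqref{subst}, we obtain
\begin{equation}\label{SG}
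S_G=D_0(\s)+2\zeta(4\s-1)\int_0^{\log2}\frac{\xi(\nu)^{2a}(1-\phi^2(G\nu))}{\nu^2}\,d\nu+O(G^{-K}),
\end{equation}
where
\begin{equation*}
D_0(\s):=2\sum_{h=1}^\infty h^{-4\s}\Bigg\{\sum_{n\le h}u(n/h)+\int_1^\infty\{hy\}u'(y)\,dy\Bigg\}
\end{equation*}
is holomorphic for $\textup{Re}(\s)>1/2$.

For $\textup{Re}(\s)>3/4$ we may also take $F=u$, and this gives
\begin{equation*}
D(\s)=D_0(\s)+2\zeta(4\s-1)\int_0^{\log2}\xi(\nu)^{2a}\nu^{-2}\,d\nu.
\end{equation*}
Since $\int_0^1\nu^{2a-2}d\nu=1/(4\s-3)$ in that region,
\begin{equation}\label{D0}
D^*(\s)=D_0(\s)+2\zeta(4\s-1)\left\{\int_0^{\log2}\frac{\xi(\nu)^{2a}-\nu^{2a}}{\nu^2}\,d\nu-\int_{\log2}^1\nu^{2a-2}\,d\nu\right\}.
\end{equation}
By analytic continuation, \eqref{D0} holds for $\textup{Re}(\s)>1/2$. The range $0<\nu<\delta$ contributes $O(G^2\delta^{2a+1})$ to the integrals in \eqref{SG} and \eqref{D0}. Discarding this range and eliminating $D_0(\s)$ proves the theorem, since $\phi(G\nu)=0$ for $\nu\ge\log2$.
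\end{proof}

\section{A transformation for the local mean of $E_\s(t)$}

The term of order $T$ is sensitive to a bounded change in $E_\s$, so we need a formula whose error tends to zero. We begin with an exact one. It is obtained by Atkinson's dissection and continuation in the parameter, as in Motohashi's treatment of the critical line \cite[\S4.1]{moto}.

\begin{theorem}\label{exact}
For $t>0$, let
\begin{equation*}
\widehat g(\nu):=\phi(G\nu)\frac{\sin(t\nu)}{\nu},\qquad g(z):=\frac1{2\pi}\int_{\mathbb R}\widehat g(\nu)e^{-i\nu z}\,d\nu.
\end{equation*}
Then
\begin{align}\label{exact1}
\widetilde E(t)&=-4\pi\zeta(a)\,g(i(1-\s))+2\zeta(a)\int_0^\infty\left(\xi(\nu)^{a-1}-\nu^{a-1}\right)\widehat g(\nu)\,d\nu\nonumber\\
&\quad+4\sum_{n=1}^\infty\s_{-a}(n)\int_0^\infty\frac{\widehat g(\log(1+1/y))}{(y(1+y))^\s}\cos(2\pi ny)\,dy.
\end{align}
\end{theorem}

\begin{proof}
The function $g$ is even and entire, and decays rapidly in horizontal strips. On the real line, $g=\frac12\mathbf 1_{[-t,t]}*k_G$, and so $\widetilde E(t)=\int_{\mathbb R}q(u)g(u)\,du$. Put
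\begin{equation*}
I(s):=\int_{\mathbb R}\zeta(s+iu)\zeta(s-iu)g(u)\,du,\qquad\Phi_s(y):=\frac{\widehat g(\log(1+1/y))}{(y(1+y))^s},
\end{equation*}
with $\Phi_s(y)=0$ for $y\le0$. Then $\Phi_s$ is smooth, vanishes for $y\le G/2$, and has $j$th derivative $O_{j,s,t,G}(y^{-2\textup{Re}(s)-j})$. For $\textup{Re}(s)>1$, termwise integration followed by Poisson summation in $n$ gives
\begin{align}\label{Is}
I(s)&=\zeta(2s)t+2\sum_{h=1}^\infty h^{-2s}\sum_{n=1}^\infty\Phi_s(n/h)\nonumber\\
&=\zeta(2s)t+2\zeta(2s-1)\int_0^\infty\Phi_s(y)\,dy+4\sum_{n=1}^\infty\s_{1-2s}(n)\int_0^\infty\Phi_s(y)\cos(2\pi ny)\,dy.
\end{align}
The last integrals decay faster than any power of $n$, locally uniformly in $\textup{Re}(s)>1/2$. So the right-hand side is meromorphic in this half-plane.

When $s$ crosses the line $\textup{Re}(s)=1$ at a point other than $1$, the poles $u=\pm i(s-1)$ cross the real axis. Each adds $2\pi\zeta(2s-1)g(i(1-s))$ to the continuation of $I(s)$. Thus \eqref{Is} holds at $s=\s$ with its left-hand side replaced by $I(\s)+4\pi\zeta(a)g(i(1-\s))$.

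By \eqref{subst}, $\int_0^\infty\Phi_\s(y)\,dy=\int_0^\infty\xi(\nu)^{a-1}\widehat g(\nu)\,d\nu$. The formula $\int_0^\infty\nu^{a-1}\cos(u\nu)\,d\nu=\Gamma(a)\cos(\pi a/2)|u|^{-a}$ and the functional equation of $\zeta(s)$ give
\begin{equation*}
2\zeta(a)\int_0^\infty\nu^{a-1}\widehat g(\nu)\,d\nu=\zeta(1-a)\int_{\mathbb R}\left(\frac{|u|}{2\pi}\right)^{-a}g(u)\,du.
\end{equation*}
Since $\int_{\mathbb R}g(u)\,du=t$, this proves \eqref{exact1}.
\end{proof}

For $x>0$ and $T/2\le t\le3T$, define
\begin{gather*}
y_x:=\frac12\left(\sqrt{1+\frac{2t}{\pi x}}-1\right),\qquad\nu_x:=\log\left(1+\frac1{y_x}\right),\qquad f_x:=t\nu_x+2\pi xy_x,\\
w_x:=\frac{2\,\xi(\nu_x)^a\tanh^{1/2}(\nu_x/2)}{x^{1/2}\,\nu_x}\,\phi(G\nu_x).
\end{gather*}
Direct computation gives
\begin{equation}\label{derivs}
\xi(\nu_x)^2=\frac{2\pi x}t,\qquad\partial_tf_x=\nu_x,\qquad\partial_xf_x=2\pi y_x,\qquad\partial_x\nu_x=\frac1{\sqrt{x(x+2t/\pi)}}.
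\end{equation}
Also, $w_x=0$ for $x\ge N$, and
\begin{equation}\label{wbound}
(x\partial_x)^j(t\partial_t)^lw_x\ll_{j,l}T^{3/4-\s}x^{\s-5/4}.
\end{equation}

\begin{lemma}\label{series}
For $T/2\le t\le3T$, we have $\widetilde E(t)=B+\Sigma(t)+O(\eta)$, where
\begin{equation*}
\Sigma(t):=\sum_{n\le N}\s_{-a}(n)w_n\sin\left(f_n+\frac\pi4\right),\qquad\eta:=T^{1/4-\s+\e}\left(1+N^{\s-3/4}\right).
\end{equation*}
\end{lemma}

\begin{proof}
By Fourier inversion,
\begin{equation*}
g(i(1-\s))=\frac1{2\pi}\int_{\mathbb R}\frac{\sin(t\nu/G)}\nu\,\phi(\nu)\cosh\left(\frac{(1-\s)\nu}G\right)d\nu=\frac12+O\left((G/T)^K\right).
\end{equation*}
So the first term in \eqref{exact1} is $B+O(1/T)$. In the second term, the integrand is $\nu^a\phi(G\nu)\sin(t\nu)$ times a fixed smooth function, and one integration by parts bounds it by $O(1/T)$.

With $\nu=\log(1+1/y)$, the $n$th term of the series is
\begin{equation*}
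2\s_{-a}(n)\int_0^\infty\mathcal A(y)\sum_\pm\sin(t\nu\pm2\pi ny)\,dy,\qquad\mathcal A(y):=\frac{\phi(G\nu)}{\nu\,(y(1+y))^\s}.
\end{equation*}
Here $\mathcal A$ is supported in $y\ge G/2$, and $\mathcal A^{(j)}(y)\ll_jy^{1-2\s-j}$. The phases have derivatives $\pm2\pi n-t/(y(1+y))$. These have size $\asymp n+T/y^2$, unless the sign is $+$, $n\le N$, and $2y_n/3\le y\le3y_n/2$. Away from that range we use a smooth dyadic partition. Since $ny+T/y\ge\max(y,\sqrt{nT})$, Lemma \ref{sp}(i) shows that these pieces total $O((nT)^{-K})$.

To the remaining piece we apply Lemma \ref{sp}(iii), with $y=y_nz$ and $\lambda=\sqrt{nT}$. The second derivative of the phase at $y_n$ is $t\,\xi(\nu_n)^4\coth(\nu_n/2)$. We obtain the $n$th term of $\Sigma(t)$, with an error
\begin{equation*}
\ll\s_{-a}(n)\,y_n^{2-2\s}(nT)^{-3/4}\ll T^{1/4-\s}n^{\s-7/4+\e}.
\end{equation*}
Summing over $n\le N$ completes the proof.
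\end{proof}

To state the mean square of $\widetilde E$, let
\begin{equation}\label{Udef}
U(s):=\sum_{n=1}^\infty\frac{\s_{-a}(n)^2}{n^s}=\frac{\zeta(s)\zeta^2(s+a)\zeta(s+2a)}{\zeta(2s+2a)},\qquad U^*(s):=U(s)-\frac C{s-1}.
\end{equation}
The function $U^*$ is holomorphic for $\textup{Re}(s)>1-a$.

\begin{theorem}\label{low}
We have
\begin{multline*}
\int_{T_1}^{T_2}\widetilde E(t)^2\,dt=\int_{T_1}^{T_2}\left\{B^2+U^*\left(\tfrac32-a\right)\left(\frac t{2\pi}\right)^{1/2-a}+2C\int_{\nu_1}^\infty\frac{\xi(\nu)^{2a}\phi^2(G\nu)}{\nu^2}\,d\nu\right\}dt\\
+O(T^{\theta+\e}),
\end{multline*}
where $\nu_1=\nu_1(t)$ is the value of $\nu_x$ at $x=1$.
\end{theorem}

\begin{proof}
On squaring $\Sigma(t)$, we obtain the diagonal $\frac12\sum_n\s_{-a}(n)^2w_n^2$ together with oscillating terms. Their phases are $f_{n+h}-f_n$ with $h\ge1$, and $f_{n+h}+f_n$ with $h\ge0$.

We treat the oscillating terms first. Integrate each of them by parts once in $t$, and split the sum over $n$ smoothly into ranges $n\asymp X\ll N$. We are left to bound, for fixed $t$, $h$ and $X$, sums as in Lemma \ref{corr}. The phase is $F(x)=f_{x+h}\pm f_x$, and the weight is a smooth cutoff times
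\begin{equation*}
\frac{w_xw_{x+h}}{\nu_{x+h}\pm\nu_x}\qquad\text{or}\qquad T\,\partial_t\left(\frac{w_xw_{x+h}}{\nu_{x+h}\pm\nu_x}\right).
\end{equation*}
By \eqref{derivs}, the denominator is $\gg(h+1)(T(X+h))^{-1/2}$, and the operators $x\partial_x$ and $t\partial_t$ do not increase its order of magnitude. By \eqref{wbound}, the weights therefore satisfy the hypothesis of Lemma \ref{corr} after division by
\begin{equation*}
T^{1-a}X^{\s-5/4}(X+h)^{\s-3/4}(h+1)^{-1}.
\end{equation*}
Next, $F'(x)=2\pi(y_{x+h}\pm y_x)$, and $(-1)^j\partial_x^jy_x\asymp_jT^{1/2}x^{-1/2-j}$ for $x\ll N$. Hence the hypothesis on $F$ holds with $\lambda=\sqrt{TX}$ for the plus sign, and with $\lambda=\min(h,X)\sqrt{T/X}$ for the minus sign. In both cases $G\ll\lambda\le\sqrt{TX}$. By Lemma \ref{corr} and \eqref{balance}, the oscillating terms contribute
\begin{equation}\label{offdiag}
\ll T^{1-a+a/4+\e}\max_{1\le X\ll N}\sum_{0\le h\le N}\frac{X^{(1-a)/4}(X+h)^{a/2-1/4}}{h+1}\ll T^{1-a+2\e}(TN)^{a/4}\ll T^{\theta+2\e}.
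\end{equation}

We now turn to the diagonal. The M\"obius transform of $\s_{-a}(n)^2$ is $O(n^{-a+\e})$, and so
\begin{equation*}
\Delta(x):=\sum_{n\le x}\s_{-a}(n)^2-Cx\ll x^{1-a+\e}\qquad(x\ge1).
\end{equation*}
Put $s=3/2-a$. Then $\frac12w_x^2=(t/2\pi)^{1/2-a}x^{-s}V(x)$, where
\begin{equation*}
V(x):=\frac{2\,\xi(\nu_x)\tanh(\nu_x/2)}{\nu_x^2}\,\phi^2(G\nu_x).
\end{equation*}
This is a smooth even function of $\nu_x$. It satisfies $V(0)=1$ and $V'(x)\ll1/N$, and vanishes for $x\ge N$. By partial summation,
\begin{align*}
\sum_n\frac{\s_{-a}(n)^2V(n)}{n^s}&=C\int_1^\infty\frac{V(x)}{x^s}\,dx+CV(1)-\int_1^\infty\Delta(x)\left(x^{-s}V(x)\right)'dx,\\
U^*(s)&=C-\int_1^\infty\Delta(x)\left(x^{-s}\right)'dx.
\end{align*}
Since $(x^{-s}(1-V(x)))'\ll x^{-s}/(x+N)$, the sum on the left equals
\begin{equation*}
U^*(s)+C\int_1^\infty x^{-s}V(x)\,dx+O(N^{-1/2+\e}).
\end{equation*}
We substitute $\nu=\nu_x$, for which $dx/x=\coth(\nu/2)\,d\nu$, and find that
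\begin{equation}\label{diag}
\frac12\sum_n\s_{-a}(n)^2w_n^2=U^*(s)\left(\frac t{2\pi}\right)^{1/2-a}+2C\int_{\nu_1}^\infty\frac{\xi(\nu)^{2a}\phi^2(G\nu)}{\nu^2}\,d\nu+O(GT^{-a+\e}).
\end{equation}

It remains to consider the cross terms. One integration by parts gives
\begin{equation}\label{meanS}
\int_{T_1}^{T_2}\Sigma(t)\,dt\ll T^{5/4-\s}\sum_{n\le N}\s_{-a}(n)n^{\s-7/4}\ll T\eta.
\end{equation}
By \eqref{wbound} and \eqref{offdiag}, $\int_{T_1}^{T_2}\Sigma(t)^2dt\ll T^{1+\e}(1+T^{3/2-2\s})$. Lemma \ref{series} and the Cauchy--Schwarz inequality now yield
\begin{equation*}
\int_{T_1}^{T_2}\left(\widetilde E(t)^2-B^2-\Sigma(t)^2\right)dt\ll T^{1+\e}\eta\left(1+T^{3/4-\s}\right).
\end{equation*}
Apart from a factor $T^{2\e}$, this is $\ll T^{1-a}$ if $\s\le3/4$, and $\ll T^{1-a}(TN)^{a/2-1/4}$ if $\s>3/4$. Both are $O(T^\theta)$ by \eqref{balance}, since $a<1$. Together with \eqref{offdiag} and \eqref{diag}, this proves the theorem.
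\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}
Since $k_G$ is a probability density,
\begin{equation}\label{var}
\int_{\mathbb R}k_G(u)E(t+u)^2\,du=\widetilde E(t)^2+\mathcal V(t),
\end{equation}
where
\begin{equation*}
\mathcal V(t):=\frac12\iint_{\mathbb R^2}k_G(u)k_G(v)\left(\int_v^uq(t+x)\,dx\right)^2du\,dv.
\end{equation*}
The range $\max(|u|,|v|)>T^{1/2}$ is negligible, because $k$ decays rapidly and $E$ has polynomial growth. In the remaining range we open the square and apply Lemma \ref{cov}. For real $\nu\ne0$,
\begin{equation*}
\frac12\iint_{\mathbb R^2}k_G(u)k_G(v)\left|\int_v^ue^{i\nu x}\,dx\right|^2du\,dv=\frac{1-\phi^2(G\nu)}{\nu^2}.
\end{equation*}
Therefore
\begin{equation}\label{high}
\int_{T_1}^{T_2}\mathcal V(t)\,dt=(T_2-T_1)\,C_0S_G+O(G^2T^{1-a+\e}).
\end{equation}

We add \eqref{high} to Theorem \ref{low}. Since $C=C_0\zeta(4\s-1)$, the two terms that depend on $\phi$ add up to $C_0$ times the left-hand side of Theorem \ref{damped}, with
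\begin{equation*}
\delta=\nu_1=(2\pi/t)^{1/2}\left(1+O(1/T)\right).
\end{equation*}
Hence, by \eqref{var} and \eqref{balance},
\begin{equation}\label{smooth}
\int_{T_1}^{T_2}\int_{\mathbb R}k_G(u)E(t+u)^2\,du\,dt=\int_{T_1}^{T_2}\mathcal M(t)\,dt+O(T^{\theta+\e}),
\end{equation}
where
\begin{equation*}
\mathcal M(t):=B^2+C_0D^*(\s)+U^*\left(\tfrac32-a\right)\left(\frac t{2\pi}\right)^{1/2-a}+C\int_1^{t/2\pi}z^{-a-1/2}\,dz.
\end{equation*}

To remove the smoothing, let $H=GT^\e$, and apply \eqref{smooth} to the intervals $[T+H,2T-H]$ and $[T-H,2T+H]$. As $k\ge0$, the integral $\int_T^{2T}E(t)^2dt$ lies between the two left-hand sides, up to $O(T^{-K})$. The two main terms differ by $O(HT^\e(1+T^{1/2-a}))$, which is admissible. Summing over dyadic intervals, we conclude that
\begin{equation}\label{final}
\int_0^TE(t)^2\,dt=\int_0^T\mathcal M(t)\,dt+O(T^{\theta+\e}).
\end{equation}

If $\s\ne3/4$, we evaluate the integral over $z$. Its two endpoints restore the polar parts removed in \eqref{Udef} and \eqref{Dstar}, so that
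\begin{equation*}
\mathcal M(t)=U\left(\tfrac52-2\s\right)\left(\frac t{2\pi}\right)^{3/2-2\s}+B^2+C_0D(\s).
\end{equation*}
Inserting this and \eqref{Udef} into \eqref{final} gives \eqref{main1}.

If $\s=3/4$, then $a=1/2$, $C=A_0$, and
\begin{equation*}
\mathcal M(t)=A_0\log\frac t{2\pi}+B^2+U^*(1)+C_0D^*\left(\tfrac34\right).
\end{equation*}
The Laurent expansions of \eqref{Udef} and \eqref{Dcont} give
\begin{align*}
U^*(1)&=A_0\left(\gamma+2\frac{\zeta'}\zeta\left(\tfrac32\right)+\frac{\zeta'}\zeta(2)-2\frac{\zeta'}\zeta(3)\right),\\
D^*\left(\tfrac34\right)&=2\gamma\zeta(2)-2\zeta'(2)+2R\left(\tfrac34\right).
\end{align*}
Since $C_0=A_0/\zeta(2)$ and $\theta(3/4)=13/18$, formula \eqref{main2} follows from \eqref{final}.
\qed

\subsection{Proof of Theorem \ref{sign}}
For $\s>3/4$, the assertion is clear from \eqref{Ddef}. Suppose that $1/2<\s<3/4$, that is, $0<a<1/2$. Let
\begin{equation*}
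r(\nu):=\nu^{-2}-\xi(\nu)^{-2}\qquad(\nu>0).
\end{equation*}
Lazarevi\'c's inequality $(\sinh y/y)^3>\cosh y$, valid for $y>0$ \cite[p.~270]{mit}, is equivalent to $r'(2y)<0$. Thus $r$ is decreasing, positive and bounded. It has the primitive $\frac12\coth(\nu/2)-1/\nu$, and so $\int_0^\infty r(\nu)\,d\nu=1/2$.

Since $\xi(\log(1+h/n))^{-2}=n(n+h)/h^2$, formula \eqref{Dcont} becomes
\begin{equation}\label{split}
\frac{D(\s)}2=\sum_{h=1}^\infty\frac{\Lambda_h}{h^2}+\sum_{n,h\ge1}\frac{r(\log(1+h/n))}{(n(n+h))^{2\s}},
\end{equation}
where
\begin{equation*}
\Lambda_h:=\zeta(2a)+\sum_{n=1}^\infty\left\{(n(n+h))^{-a}-n^{-2a}\right\}.
\end{equation*}
The summand of the double sum in \eqref{split} decreases in $h$. Comparing with an integral, we see that this sum is at most
\begin{equation}\label{plus}
\sum_{n=1}^\infty n^{1-4\s}\int_0^\infty e^{-a\nu}r(\nu)\,d\nu<\frac12\zeta(1+2a).
\end{equation}

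Next, $\zeta(2a)$ is the limit of $\sum_{n\le M}n^{-2a}-\int_0^Mx^{-2a}dx$ as $M\to\infty$, and $(x(x+h))^{-a}$ decreases in $x$. Hence
\begin{equation*}
\Lambda_h\le\int_0^\infty\left\{(x(x+h))^{-a}-x^{-2a}\right\}dx=h^{1-2a}\,\frac{\Gamma(1-a)\Gamma(2a-1)}{\Gamma(a)},
\end{equation*}
by the analytic continuation of Euler's beta integral. The log-convexity of $\Gamma$ gives $\Gamma(1-a)\Gamma(1+2a)\ge\Gamma(1)\Gamma(1+a)$, and therefore
\begin{equation*}
\frac{\Gamma(1-a)\Gamma(2a-1)}{\Gamma(a)}=-\frac{\Gamma(1-a)\Gamma(1+2a)}{2(1-2a)\Gamma(1+a)}<-\frac12.
\end{equation*}
So the first sum in \eqref{split} is less than $-\frac12\zeta(1+2a)$. Combined with \eqref{plus}, this shows that $D(\s)<0$.
\qed

\subsection{Proof of Theorem \ref{dist}}
We compute the Fourier coefficients of $E$ and show that they account for its whole mean square.

By Lemma \ref{series} and \eqref{meanS}, $\int_T^{2T}\widetilde E(t)\,dt=BT+o(T)$. The bound for $E$ in Lemma \ref{cov} gives
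\begin{equation*}
\int_T^{2T}(\widetilde E-E)\,dt=\int_{\mathbb R}k_G(u)\left(\int_{2T}^{2T+u}E\,dt-\int_T^{T+u}E\,dt\right)du\ll GT^{1-a+\e}=o(T).
\end{equation*}
Thus $E$ has mean value $B$.

Now let $\nu=\log(m/n)\ne0$ with $(m,n)=1$. For $\s>1/2$, the partial sums of $\sum j^{-\s-it}$ converge to $\zeta(\s+it)$ in mean square; see \cite[Chapter VII]{titch}. So $q(t)e^{-i\nu t}$ has mean value $\zeta(2\s)(mn)^{-\s}$. Since $E(T)=o(T)$, integration by parts yields
\begin{equation*}
\lim_{T\to\infty}\frac1T\int_0^TE(t)e^{-i\nu t}\,dt=\frac{\zeta(2\s)}{i\nu\,(mn)^\s}.
\end{equation*}
The squared moduli of these coefficients, together with $B^2$, sum to $B^2+C_0D(\s)$. By \eqref{main1}, this equals $\lim_{T\to\infty}T^{-1}\int_0^TE(t)^2dt$, because $5/2-2\s<1$. Expanding the square now proves \eqref{besic}.

Let $\mathcal X$ be completely multiplicative, with the values $\mathcal X(p)$ at the primes independent and uniform on the unit circle. By the Kronecker--Weyl theorem and \eqref{besic}, the distribution of $E(t)$ on $[0,T]$ converges to that of the $L^2$-convergent series
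\begin{equation*}
B+2\zeta(2\s)\sum_{\substack{n<m\\(m,n)=1}}\frac{\textup{Im}\big(\mathcal X(m)\overline{\mathcal X(n)}\big)}{(mn)^\s\log(m/n)}.
\end{equation*}
Its variance is $C_0D(\s)$. Replacing $\mathcal X$ by $\overline{\mathcal X}$ shows that its law is symmetric about $B$.
\qed

\section{Concluding remarks}

The first and third cases of \eqref{known} are now parts of the single formula \eqref{main1}. The two terms are present on both sides of $\s=3/4$ and exchange dominance there. The term $T^{5/2-2\s}$ comes from the small $n$ in Lemma \ref{series}, whereas $D(\s)$ comes from the frequencies $\log(m/n)$.

We do not claim that the exponent $\theta(\s)$ is best possible. Lemma \ref{corr} uses only the second derivative test, and in \eqref{high} the error of Lemma \ref{cov} is integrated in absolute value. Refining these two steps might lower the exponent, and might reveal further terms such as one of order $T^{2-2\s}$.

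Our estimates are for fixed $\s$. It would be interesting to have a version of \eqref{main1} that is uniform as $\s\to1/2$, where the two main terms are joined by contributions that we have placed in the remainder.

\end{document}
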